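# A SHORT PROOF OF THE RATES OF CONVERGENCE FROM DISCRETE TO CONTINUOUS TIME IN OPTIMAL STOPPING

Claude

*Autonomous unpublished manuscript*

Dupuis and Wang determined the effect of allowing a one-dimensional diffusion to be stopped only at multiples of $h$. The value changes at order $h$, the optimal threshold changes at order $\sqrt h$, and both coefficients are explicit. We give a short proof of their theorem under the same hypotheses. A change of measure and of scale expresses the relative loss of a threshold rule, exactly, as the mean of a bounded and locally quadratic function of the stopped position. The two coefficients then come from the mean and the variance of a single overshoot.

**1. Introduction.** A decision that could in principle be taken at any moment is often available only at regular dates. For one-dimensional diffusions the unrestricted stopping problem can frequently be solved in closed form, while the restricted one cannot. It is therefore useful to know how the two solutions differ when the dates are close together.

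*The continuous time problem.* A positive diffusion $S$ is observed, and stopping it at time $t$ earns $e^{-rt}\phi(S_t)$. The best expected reward from the initial state $x$ is $V(x)$. In the situation studied here, it is attained by waiting until $S$ reaches a level $x_*$.

*The discrete time problem.* Stopping is permitted only at the times $0,h,2h,\dots$. The value drops to $V^h(x)$, and the optimal level drops to $x_*^h$.

Dupuis and Wang [7] found the leading terms of $V-V^h$ and $x_*-x_*^h$. Their argument truncates the payoff and splits the error into three parts. It expands an occupation time and a local time separately, and uses parabolic regularity theory to control hitting time densities. The proof below needs none of these steps. It rests on two facts:

- The relative loss of a threshold rule equals $\tilde E\,Q(X_\tau)$. Here $X$ is a Brownian motion with bounded drift, and $Q$ is bounded and asymptotically quadratic at zero.
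- The overshoot of the sampled process $X$, divided by $\sqrt h$, has Gaussian tails and converges in law to a variable $R$.

The optimization thus reduces to choosing the constant $c$ that minimizes $E(R-c)^2$.

The ingredients have a history. Boundary shifts of order $\sqrt h$ go back to Chernoff [5], and Hogan [9] interpreted such a shift as an excess over the boundary. See [12] for later results, and [10] for a treatment of Bermudan options by matched asymptotics. The change of measure is that of Beibel and Lerche [2, 3], and the change of scale is Lamperti's. Problems in which one tries to stop close to a target are known as generalized parking problems [16].

The limit law of the overshoot is classical for random walks [14]. It was obtained by Dieker and Lagos [6] for sampled Brownian motion, and by Gobet and Menozzi [8] for Euler schemes with smoother coefficients than are allowed here. Like [6] and [7], we use the fact that a hitting time falls at an asymptotically uniform position within its grid interval; see also [1]. Our tail bound conditions on the last step, in the manner of Wald [15], and the closing comparison of thresholds follows the one in [7]. What is new is the combination of these ideas into a short proof. No result of the papers just mentioned is assumed.

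Section 2 lists the hypotheses and the textbook facts that we use, and Section 3 defines the constants. In Section 4 the theorem is stated and deduced from a proposition on overshoots, which is proved in Section 5.

**2. Notation, assumptions and background.** Let $B$ be a standard Brownian motion for a filtration $(\mathcal F_t)$ that satisfies the usual conditions. Under $P^x$, let

$$dS_t=S_tb(S_t)\,dt+S_t\sigma(S_t)\,dB_t,\qquad S_0=x>0.$$

Write $a(y)\doteq y\sigma(y)$ and $\mathcal Lf(y)\doteq\frac12a^2(y)f''(y)+yb(y)f'(y)$. For a fixed $r>0$, put

$$V(x)\doteq\sup_\tau E^x[e^{-r\tau}\phi(S_\tau)],$$

where $\tau$ ranges over all stopping times and the reward is zero on $\{\tau=\infty\}$. Let $V^h(x)$ be the same supremum over stopping times with values in $\{0,h,2h,\dots,\infty\}$. The hypotheses are those of [7].

CONDITION 2.1.

1. The functions $b$ and $\sigma$ are bounded and continuous, $\inf\sigma>0$, and $yb(y)$ and $y\sigma(y)$ are Lipschitz.
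2. The payoff $\phi$ is nonnegative and nondecreasing, and $\phi$ and $\phi'$ grow at most polynomially. Also $\sup_te^{-rt}\phi(S_t)$ is integrable, and $e^{-rt}\phi(S_t)\to0$ a.s. as $t\to\infty$.
3. $\{V>\phi\}=(0,x_*)$ for some $x_*\in(0,\infty)$.
4. $\{V^h>\phi\}=(0,x_*^h)$.
5. $\phi$ is $\mathcal C^2$ near $x_*$.
6. $V$ is $\mathcal C^1$ across $x_*$.

As in [7], the reference to $\phi'$ is understood to mean that $\phi$ is the integral of its derivative. In particular, $\phi$ is continuous. Set

$$A\doteq\frac{V''(x_*-)-\phi''(x_*)}{\phi(x_*)}.\tag{2.1}$$

Besides basic stochastic calculus, we use three standard facts.

(a) Let $T_y$ be the hitting time of $y$ by $S$. There is a positive increasing $\psi\in\mathcal C^2(0,\infty)$ with $\mathcal L\psi=r\psi$ and $E^xe^{-rT_y}=\psi(x)/\psi(y)$ for $x\le y$ ([4], Chapter II).

(b) For continuous $\phi$ satisfying part 2, the first time at which $S$ lies in $\{V=\phi\}$ is optimal for $V$. The first grid time at which $S$ lies in $\{V^h=\phi\}$ is optimal for $V^h$ ([13], Chapters 2 and 3).

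(c) For bounded Borel $\mu$, the equation $dX_t=\mu(X_t)\,dt+dB_t$ has a weak solution from each starting point. The solution is unique in law and strong Markov. On bounded time intervals, its law is equivalent to that of Brownian motion from the same point ([11], Sections 5.3 and 5.4).

By (a) and (b), $V(x)=\phi(x_*)\psi(x)/\psi(x_*)$ for $x\le x_*$. Since $V>\phi\ge0$ on $(0,x_*)$, we have $\phi(x_*)>0$. We may therefore normalize $\psi$ so that

$$V=\psi\quad\text{on }(0,x_*].$$

LEMMA 2.1. *The function $q\doteq1-\phi/\psi$ takes values in $[0,1]$, and*

$$q(y)=\tfrac12A(y-x_*)^2+o\big((y-x_*)^2\big)\qquad\text{as }y\to x_*.$$

PROOF. For $y\le x_*$ we have $\phi(y)\le V(y)=\psi(y)$. For $y>x_*$, the rule $T_y$ gives $\psi(x_*)=V(x_*)\ge\phi(y)\psi(x_*)/\psi(y)$. Hence $0\le\phi\le\psi$ everywhere. The function $\psi-\phi$ is $\mathcal C^2$ near $x_*$ and attains its minimum value $0$ there. Its second derivative at $x_*$ is $A\psi(x_*)$, so Taylor's formula gives the claim. $\square$

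**3. The two constants.** For $u\in[0,1)$, the sequence $(B_n-B_u)_{n\ge1}$ almost surely has a nonnegative term. Let $M(u)$ and $H(u)$ be the first and second moments of the first such term. The constants of [7] are

$$\Gamma\doteq\int_0^1M(u)\,du,\qquad\Theta\doteq\int_0^1H(u)\,du.\tag{3.1}$$

Let $U$ be uniform on $[0,1)$ and independent of $B$, and define

$$R\doteq\text{the first nonnegative term of }(B_{n-U})_{n\ge1}.\tag{3.2}$$

The sequences $(B_n-B_u)_{n\ge1}$ and $(B_{n-u})_{n\ge1}$ have the same law. Conditioning on $U$ therefore gives

$$\Gamma=ER,\qquad\Theta=ER^2.$$

The finiteness of these moments is part of Proposition 4.3 below.

REMARK 3.1. It is known that $\Gamma=-\zeta(1/2)/\sqrt{2\pi}\approx0.5826$; see [6], Proposition 1. We do not use this value.

**4. The approximation theorem.** The result to be proved is Theorem 4.1 of [7].

THEOREM 4.1. *Suppose that Condition 2.1 holds and $A>0$. Then, for each $x\in(0,x_*)$, as $h\to0$,*

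1. $\displaystyle\frac{V^h(x)-V(x)}{V(x)}=-\frac12Ax_*^2\sigma^2(x_*)(\Theta-\Gamma^2)h+o(h)$;
2. $x_*^h=x_*-\Gamma x_*\sigma(x_*)\sqrt h+o(\sqrt h)$.

EXAMPLE 4.1. Take $b<r$ and $\sigma$ constant, and $\phi(y)=(y-k)^+$ with $k>0$. Then $\psi$ is a multiple of $y^\alpha$, where $\alpha>1$ solves $\frac12\sigma^2\alpha(\alpha-1)+b\alpha=r$. Here $x_*=\alpha k/(\alpha-1)$ and $Ax_*^2=\alpha(\alpha-1)$. To leading order, the grid lowers the threshold by the fraction $\Gamma\sigma\sqrt h$ and the value by the fraction $\frac12\alpha(\alpha-1)\sigma^2(\Theta-\Gamma^2)h$.

4.1. *The steps of the proof.* Fix $x\in(0,x_*)$. For $y>x$, let

$$\tau_y^h\doteq\inf\{nh:S_{nh}\ge y\},\qquad J_y^h(x)\doteq E^x\big[e^{-r\tau_y^h}\phi(S_{\tau_y^h})\big].$$

We first find an exact formula for $J_y^h(x)$. We then expand it as $y\to x_*$ and $h\to0$, with no relation imposed between the two rates.

*Change of scale.* Define

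$$F(y)\doteq\int_{x_*}^y\frac{dz}{a(z)},\qquad X_t\doteq F(S_t).$$

The function $F$ is an increasing $\mathcal C^1$ bijection of $(0,\infty)$ onto $\mathbb R$, with $F(x_*)=0$. Its derivative is locally Lipschitz, so Itô's formula applies ([11], Section 3.7) and gives

$$dX_t=\beta(X_t)\,dt+dB_t,\qquad\beta\circ F=\frac b\sigma-\frac{a'}2.$$

Here $a'$ is a bounded Borel version of the derivative of the Lipschitz function $a$. Thus $|\beta|\le K_0$ for some constant $K_0$.

Let $Q\doteq q\circ F^{-1}$. Since $(F^{-1})'(0)=a(x_*)$, Lemma 2.1 shows that

$$Q(\xi)=\xi^2\big(\kappa+\varepsilon(\xi)\big),\qquad\kappa\doteq\tfrac12Ax_*^2\sigma^2(x_*),\tag{4.1}$$

where $\varepsilon(\xi)\to\varepsilon(0)\doteq0$ as $\xi\to0$. The function $\varepsilon$ is bounded on $\mathbb R$ because $0\le Q\le1$.

PROPOSITION 4.2. *There is a bounded Borel function $\mu$ with the following property. Let $\tilde P$ be the law of the solution of $dX_t=\mu(X_t)\,dt+dB_t$, $X_0=F(x)$. For $y>x$ and $h>0$, the time $\tau\doteq\inf\{nh:X_{nh}\ge F(y)\}$ is finite $\tilde P$-a.s., and*

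$$1-\frac{J_y^h(x)}{V(x)}=\tilde E\,Q(X_\tau).\tag{4.2}$$

PROOF. Define $\theta$ by $\theta\circ F=a\psi'/\psi$. We first check that $\theta$ is bounded. Under $P^z$ we have $X_t\ge F(z)+B_t-K_0t$. By (a) and the Laplace transform of the passage time of a Brownian motion with drift,

$$\frac{\psi(z)}{\psi(z')}=E^ze^{-rT_{z'}}\ge e^{-\lambda(F(z')-F(z))}\qquad\text{for }z<z',$$

where $\lambda\doteq K_0+\sqrt{K_0^2+2r}$. Letting $z'\downarrow z$ gives $0\le\theta\le\lambda$.

Under $P^x$, the process $Z_t\doteq e^{-rt}\psi(S_t)/\psi(x)$ satisfies $dZ_t=Z_t\theta(X_t)\,dB_t$, and so it is a martingale. Take $\mu\doteq\beta+\theta$. By Girsanov's theorem and (c), $\tilde EY=E^x[Z_tY]$ for every nonnegative functional $Y$ of $(X_s)_{s\le t}$. As a functional of $X$, the time $\tau$ coincides with $\tau_y^h$. Since $\psi$ is increasing,

$$\tilde P(\tau>nh)=E^x[Z_{nh};\tau>nh]\le e^{-rnh}\frac{\psi(y)}{\psi(x)}\to0\qquad\text{as }n\to\infty.$$

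Finally, $e^{-rt}\phi(S_t)=V(x)Z_t(1-Q(X_t))$, and therefore

$$\frac{J_y^h(x)}{V(x)}=\sum_nE^x\big[Z_{nh}(1-Q(X_{nh}));\tau=nh\big]=1-\tilde E\,Q(X_\tau).\qquad\square$$

The next proposition makes no reference to optimal stopping. Its proof is given in Section 5.

PROPOSITION 4.3. *Let $dX_t=\mu(X_t)\,dt+dB_t$, where $\mu$ is Borel, $|\mu|\le K$ and $X_0$ is deterministic. Let $m$ and $\ell_h$, $0<h\le1$, be constants with $X_0<m\le\ell_h$. Suppose that $\tau_h\doteq\inf\{nh:X_{nh}\ge\ell_h\}$ is a.s. finite for each $h$, and put*

$$R_h\doteq\frac{X_{\tau_h}-\ell_h}{\sqrt h}.$$

*Then the family $\{R_h^2\}$ is uniformly integrable, and $R_h\Rightarrow R$ as $h\to0$. In particular, $ER_h\to\Gamma$ and $ER_h^2\to\Theta<\infty$.*

PROOF OF THEOREM 4.1. Consider any thresholds $y_h\to x_*$, and write $F(y_h)=-c_h\sqrt h$. The numbers $c_h$ need not be bounded. For small $h$, Proposition 4.3 applies under $\tilde P$ with $\ell_h=F(y_h)$ and $m=F(x)/2$. The stopped position is $X_{\tau_h}=\sqrt h\,(R_h-c_h)$, and it tends to zero in probability. By (4.1) and (4.2),

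$$1-\frac{J_{y_h}^h(x)}{V(x)}=h\,\tilde E\big[(R_h-c_h)^2\big(\kappa+\varepsilon(X_{\tau_h})\big)\big].$$

The variables $\varepsilon(X_{\tau_h})$ are uniformly bounded and tend to zero in probability. Also $(R_h-c_h)^2\le2R_h^2+2c_h^2$, with $\{R_h^2\}$ uniformly integrable. Hence the term containing $\varepsilon$ contributes $o(1+c_h^2)$ to the expectation. The convergence of the first two moments of $R_h$ now gives

$$1-\frac{J_{y_h}^h(x)}{V(x)}=\kappa h\big[(c_h-\Gamma)^2+\Theta-\Gamma^2\big]+h\,o(1+c_h^2).\tag{4.3}$$

We apply (4.3) twice. First take $c_h\equiv\Gamma$. Since $J_{y_h}^h(x)\le V^h(x)\le V(x)$,

$$0\le1-\frac{V^h(x)}{V(x)}\le\kappa(\Theta-\Gamma^2)h+o(h).\tag{4.4}$$

In particular $V^h(x)\to V(x)>\phi(x)$, so that $x_*^h>x$ for small $h$. This holds for every $x<x_*$, and $V^h\le V$ implies $x_*^h\le x_*$. Hence $x_*^h\to x_*$.

We may therefore take $y_h=x_*^h$, for which $J_{y_h}^h(x)=V^h(x)$ by (b). Comparing (4.3) with (4.4) yields

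$$\kappa(c_h-\Gamma)^2\le o(1+c_h^2).$$

Since $\kappa>0$ and $c_h^2\le2\Gamma^2+2(c_h-\Gamma)^2$, it follows that $c_h\to\Gamma$. Now (4.3) is part 1 of the theorem. Part 2 follows from

$$x_*^h=F^{-1}(-c_h\sqrt h)=x_*-\Gamma a(x_*)\sqrt h+o(\sqrt h).\qquad\square$$

REMARK 4.1. The proof does not use part 6 of Condition 2.1, the monotonicity of $\phi$, or the polynomial bounds on $\phi$ and $\phi'$.

**5. The overshoot of a sampled Brownian motion with bounded drift.** It remains to prove Proposition 4.3. The drift moves $X$ by at most $Kt$ in time $t$, which allows direct comparisons with $B$.

5.1. *Uniform integrability.* We show that

$$P\big(R_h\ge t+2K\sqrt h\big)\le e^{-t^2/2},\qquad t\ge0.\tag{5.1}$$

Fix $n\ge1$ and set

$$G\doteq\frac{B_{nh}-B_{(n-1)h}}{\sqrt h},\qquad D\doteq\frac{\ell_h-X_{(n-1)h}}{\sqrt h}+K\sqrt h.$$

The variable $G$ is standard normal and independent of $\mathcal F_{(n-1)h}$, while $D$ is $\mathcal F_{(n-1)h}$-measurable. The bound on the drift gives

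$$G-D\le\frac{X_{nh}-\ell_h}{\sqrt h}\le G-D+2K\sqrt h.$$

On the event $C\doteq\{\tau_h>(n-1)h\}\in\mathcal F_{(n-1)h}$ we have $D>0$. For $d,t\ge0$,

$$\int_{d+t}^\infty e^{-z^2/2}\,dz=\int_d^\infty e^{-(z+t)^2/2}\,dz\le e^{-t^2/2}\int_d^\infty e^{-z^2/2}\,dz.$$

Conditioning on $\mathcal F_{(n-1)h}$, we obtain

$$\begin{aligned}P\big(\tau_h=nh,\ R_h\ge t+2K\sqrt h\big)&\le P(C,\ G\ge D+t)\\&\le e^{-t^2/2}P(C,\ G\ge D)\\&\le e^{-t^2/2}P(\tau_h=nh).\end{aligned}$$

Summing over $n$ proves (5.1). Since $R_h\ge0$, the family $\{R_h^2\}$ is uniformly integrable.

5.2. *Convergence in law.* Let $\rho$ and $\rho_h$ be the times at which $X$ first hits $m$ and $\ell_h$, so that $\rho\le\rho_h\le\tau_h<\infty$. Let $U_h$ be the fractional part of $\rho_h/h$.

Brownian passage times have densities, so by (c) the law of $\rho$ has a density. This law does not depend on $h$. By the strong Markov property, $\rho_h-\rho$ is independent of $\rho$. For each integer $k\ne0$, the Riemann–Lebesgue lemma then gives

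$$\big|Ee^{2\pi ikU_h}\big|=\big|Ee^{2\pi ik\rho_h/h}\big|\le\big|Ee^{2\pi ik\rho/h}\big|\to0.$$

Hence $U_h\Rightarrow U$ by Weyl's criterion. The same independence shows that $\rho_h$ has a density, so almost surely it is not a grid time.

The grid times after $\rho_h$ are $\rho_h+h(n-U_h)$, $n\ge1$. Thus $R_h$ is a.s. the first nonnegative term of the sequence

$$Y_n^h\doteq\frac{X_{\rho_h+h(n-U_h)}-\ell_h}{\sqrt h},\qquad n\ge1.$$

The process $W_t^h\doteq(B_{\rho_h+ht}-B_{\rho_h})/\sqrt h$ is a standard Brownian motion independent of $U_h$. Therefore $(U_h,W^h)\Rightarrow(U,B)$. Since $X_{\rho_h}=\ell_h$, we also have

$$\big|Y_n^h-W_{n-U_h}^h\big|\le Kn\sqrt h.$$

It follows that $(Y_n^h)_{n\ge1}\Rightarrow(B_{n-U})_{n\ge1}$ in the product topology of $\mathbb R^{\mathbb N}$.

Almost surely, the limit sequence has a positive term and no zero term. The map that sends a sequence to its first nonnegative term (or to $0$ if there is none) is continuous at every such sequence. By the continuous mapping theorem and (3.2), $R_h\Rightarrow R$. Together with the uniform integrability, this gives the convergence of the moments and completes the proof of Proposition 4.3. $\square$
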